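\documentclass[11pt]{article}
\usepackage{indentfirst}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\L{\mathcal{L}}
\def\Pop{\mathcal{P}}
\def\1{\mathbf{1}}
\def\eps{\epsilon}

\begin{document}
\title{The site frequency spectrum for the corner growth model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a planar population that grows from one cell according to the corner growth model, with neutral mutations at birth. We prove a law of large numbers for the number of mutations carried by at least $m$ cells at time $t$, in the whole range $1\ll m\ll t^2$. This number is asymptotic to a constant times $t^2m^{-2/5}$ when $m\ll t^{5/3}$, and to a constant times $(m/t^2)^{-4}$ when $m\gg t^{5/3}$. The constants and the crossover function are expressed through the directed landscape. This confirms, for this model, the spectrum predicted by Fusco, Gralka, Kayser, Anderson and Hallatschek. It also yields the $k^{-5}$ law for a sample, whose rigorous derivation was posed as an open problem by Ganguly, Schweinsberg and Shuai.
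\end{abstract}

\section{Introduction}

The site frequency spectrum of a population records how many mutations are carried by each possible number of individuals. It is well understood when there is no spatial structure. For Kingman's coalescent, Fu \cite{Fu} showed that the mean number of mutations carried by $k$ members of a sample is proportional to $1/k$. For exponentially growing populations, Durrett \cite{Dur} obtained the decay $k^{-2}$, and laws of large numbers for the whole population were proved by Gunnarsson, Leder and Zhang \cite{GLZ}.

Microbial colonies and many tumors grow mainly at their boundary, and this changes the spectrum. Shuai \cite{Shuai} modelled the lineages of an expanding planar population by coalescing Brownian motions and proved a law of large numbers for the spectrum. When the boundary is rough, lineages are expected to be superdiffusive, with the exponents of the Kardar--Parisi--Zhang (KPZ) class. For this case, Fusco, Gralka, Kayser, Anderson and Hallatschek \cite{Fusco} used scaling arguments, simulations and experiments to predict two power laws. In a colony of $N$ cells, the number of mutations with frequency at least $x$ should be proportional to $x^{-2/5}$ for $x\ll N^{-1/6}$, and to $x^{-4}$ for $x\gg N^{-1/6}$. The first law comes from \emph{bubbles}, which are clones that lose contact with the boundary. The second comes from \emph{sectors}, which are clones that start near the center and keep a share of the boundary.

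The closest rigorous results concern bubbles. Bal\'azs, Basu and Bhattacharjee \cite{BBB} studied the tree of semi-infinite geodesics with a fixed non-axial direction in exponential last passage percolation. They determined, up to constants, the tails of the height and the volume of a subtree. Ganguly, Schweinsberg and Shuai \cite{GSS} took as their model the tree of parallel infinite geodesics in the directed landscape, which represents a small patch far from the center of a colony. They proved that the spectrum of a sample from a box is proportional to $\Gamma(k-2/5)/k!$. They also treated samples from the boundary, confirming a prediction of \cite{EPF}. These trees have no founder and hence no sectors. The sector regime, in which the spectrum of a sample should decay like $k^{-5}$, is stated as an open problem in \cite[Section 1.5]{GSS}.

In this paper we prove both power laws, and identify the crossover between them, for a lattice growth model started from a single cell.

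\subsection{An expanding population model}

Cells occupy sites of the quadrant $\Z_+^2=\{0,1,2,\dots\}^2$. Let $(\omega_v)_{v\in\Z^2}$ be independent exponential random variables with rate one. The founder appears at the origin at time $\omega_0$. Any other site $v$ waits until its left and lower neighbors in the quadrant are occupied. The younger of these neighbors then places a daughter at $v$, after a further time $\omega_v$. This is the corner growth model.

For $u\le v$ coordinatewise, let $G(u,v)$ be the maximum of $\sum_{z\in\gamma}\omega_z$ over up-right lattice paths $\gamma$ from $u$ to $v$. The maximizing path is almost surely unique. It is called a geodesic and is denoted by $\gamma_{u,v}$. The cell $v$ is born at time $G(0,v)$, and its ancestral line is $\gamma_{0,v}$. We count a cell as one of its own ancestors and descendants. The population at time $t$ is $\Pop_t=\{v:G(0,v)\le t\}$, and its size is asymptotic to $t^2/6$ \cite{Rost}. Define
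$$
D_t(u):=\#\{v\in\Pop_t:u\in\gamma_{0,v}\},\qquad S_t(m):=\#\{u\in\Z_+^2:D_t(u)\ge m\}.
$$
Suppose that each cell acquires at birth an independent Poisson number of new mutations with mean $\nu$, and passes them to all its descendants. Given the genealogy, the number of mutations carried by at least $m$ cells is then Poisson with mean $\nu S_t(m)$. It is therefore enough to study the branch length $S_t(m)$.

\subsection{The directed landscape}

The directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DOV} is a random continuous function $\L(x,r;y,s)$, $r<s$, which is the scaling limit of $G$. It is independent on disjoint time intervals. For $q>0$, it has the same law as $q\L(q^{-2}x,q^{-3}r;q^{-2}y,q^{-3}s)$. For $r,s>0$ and $\mu\in\R$, put
$$
\mathfrak h_r(x):=\L(0,-r;x,0)-\L(0,-r;0,0),\qquad \mathfrak g_{\mu,s}(x):=\L(x,0;\mu s,s)-\L(0,0;\mu s,s).
$$
Let $\mathfrak h_\infty$ and $\mathfrak g_{\mu,\infty}$ be the limits as $r\to\infty$ and $s\to\infty$. These are Busemann functions \cite{RV}. When $\min(r,s)<\infty$, define
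$$
Z_r(\mu,s):=\text{the point at which }\mathfrak h_r+\mathfrak g_{\mu,s}\text{ attains its maximum}.
$$
The proof of Proposition \ref{P:local} shows that the limits exist and that the maximizer is almost surely unique. We use versions that are jointly measurable in the parameters. If the founder is at $(0,-r)$, then $Z_r(\mu,s)$ is the position at time zero of the ancestor of $(\mu s,s)$. The area of the clone of such an ancestor up to time $T$, and the opening of a sector, are
\begin{align*}
V_r(s,T)&:=\int_0^T\!\!\int_\R\1\{Z_r(y/s',s')=Z_r(0,s)\}\,dy\,ds',\\
\Theta_r&:=\int_\R\1\{Z_r(\mu,\infty)=Z_r(0,\infty)\}\,d\mu.
\end{align*}
Write $V:=V_\infty(1,\infty)$ and $\Theta:=\Theta_1$. By scaling,
\begin{equation}\label{scaling}
V_\infty(s,\infty)\stackrel d=s^{5/3}V,\qquad \Theta_r\stackrel d=r^{-1/3}\Theta.
\end{equation}

\subsection{The site frequency spectrum of the corner growth model}

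For $0<\rho<1$, let $\kappa_\rho:=2(\rho(1-\rho))^{4/3}$. For $y>0$, define
\begin{align*}
F_0(y)&:=\int_0^1\!\!\int_0^\sigma\sigma\,\E\left[\frac{\1\{V_r(\sigma-r,1-r)\ge y\}}{V_r(\sigma-r,1-r)}\right]dr\,d\sigma,\\
F(y)&:=2\int_0^1\rho^{-1/3}(1-\rho)^{5/3}F_0(y/\kappa_\rho)\,d\rho,
\end{align*}
and set
$$
c_b:=\frac{3\,\Gamma(6/5)\Gamma(16/5)}{2^{3/5}\,\Gamma(22/5)}\,\E[V^{-3/5}],\qquad c_s:=\frac{\E[\Theta^3]}{6864}.
$$

\begin{theorem}\label{T:main}
The constants $c_b$ and $c_s$ are positive and finite. The function $F$ is positive and continuous, with $F(y)\sim c_by^{-2/5}$ as $y\to0$ and $F(y)\sim c_sy^{-4}$ as $y\to\infty$. If $m=m(t)\to\infty$ and $m/t^2\to0$ as $t\to\infty$, then
$$
\frac{S_t(m)}{t^{4/3}F(m/t^{5/3})}\longrightarrow1\qquad\text{in }L^1.
$$
In particular, in $L^1$,
$$
\frac{S_t(m)}{t^2m^{-2/5}}\longrightarrow c_b\quad\text{if }1\ll m\ll t^{5/3},\qquad\quad
\frac{S_t(m)}{(m/t^2)^{-4}}\longrightarrow c_s\quad\text{if }t^{5/3}\ll m\ll t^2.
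$$
\end{theorem}

The denominators tend to infinity, so the mutation counts obey the same laws with an extra factor $\nu$. With $N=t^2/6$, the crossover occurs at frequencies of order $N^{-1/6}$. For $N^{-1/6}\ll x\ll1$, the number of mutations with frequency at least $x$ is asymptotic to $\frac{27}{143}\nu\E[\Theta^3]x^{-4}$.

Now sample each cell of $\Pop_t$ independently with probability $p=p(t)$, so that the sample size is about $n:=pt^2/6$. Let $L_{t,k}$ be the number of cells with exactly $k$ sampled descendants.

\begin{theorem}\label{T:sample}
The following limits hold in probability as $t\to\infty$.
\begin{enumerate}
\item If $t^{1/3}\ll n\ll t^2$, then for each $k\ge1$,
$$\frac{L_{t,k}}{t^2p^{2/5}}\longrightarrow\frac{2c_b}{5}\cdot\frac{\Gamma(k-2/5)}{k!}.$$
\item If $1\ll n\ll t^{1/3}$, then for each $k\ge5$,
$$\frac{L_{t,k}}{n^4}\longrightarrow\frac{108}{143}\cdot\frac{\E[\Theta^3]}{k(k-1)(k-2)(k-3)(k-4)}.$$
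\end{enumerate}
\end{theorem}

The first part shows that the formula found in \cite{GSS} holds for a sample from an entire growing population. The second part is the $k^{-5}$ law. Our proofs use the exact solvability of the model, and the corresponding statements for the Eden model are not proved here.

Convergence to the directed landscape does not by itself give these results. Two distinct lineages could have the same scaling limit. In addition, $S_t(m)$ counts clones of all lifetimes and in all directions, including directions near the axes, where the landscape approximation fails. We handle both difficulties with a second moment estimate for a pair of queues, Lemma \ref{L:cand}. Its starting point is the random walk comparison of Bal\'azs, Busani and Sepp\"al\"ainen \cite{BBS}. The estimate shows that distinct ancestors are well separated. It also gives a coalescence bound of optimal order in the whole quadrant. For fixed non-axial directions, bounds of this order were obtained by other methods in \cite{BSS,Zhang,BBB}.

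Below, $C$ and $c$ are positive constants whose values may change at each appearance.

\section{Results for last passage percolation}

This section lists the known results that we use and derives some estimates on geodesics. For $v\ne0$ in the closed quadrant and $\rho\in[0,1]$, write
$$
|v|=v_1+v_2,\quad \psi(v)=(\sqrt{v_1}+\sqrt{v_2})^2,\quad \zeta(v)=\frac{\sqrt{v_2}}{\sqrt{v_1}+\sqrt{v_2}},\quad \xi_\rho=((1-\rho)^2,\rho^2).
$$
Thus $v=\psi(v)\xi_{\zeta(v)}$ and $|v|\le\psi(v)\le2|v|$. We call $|v|$ the level of $v$ and $v_2/v_1$ its slope. The shape theorem \cite{Rost,Martin} says that $G(0,v)/\psi(v)\to1$ almost surely as $|v|\to\infty$. We write $e_1,e_2$ for the unit vectors and $\mathrm{Exp}(\lambda)$ for the exponential law with rate $\lambda$.

\begin{lemma}[{\cite[Theorem 1.7]{DV}}]\label{L:DV}
Fix $\rho\in(0,1)$, and let $\tau=2\rho^{4/3}(1-\rho)^{-2/3}$ and $\chi=(\rho(1-\rho))^{-1/3}$. Write $[x,s]=\lfloor s\ell\xi_\rho+x\tau\ell^{2/3}e_2\rfloor$. As $\ell\to\infty$,
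$$
\frac{G([x,r],[y,s])-(s-r)\ell-(y-x)\tau\ell^{2/3}/\rho}{\chi\ell^{1/3}}\Longrightarrow\L(x,r;y,s),
$$
for the topology of uniform convergence on compact subsets of $\{r<s\}$.
\end{lemma}

For the next two lemmas, see Sections 2 and 3 and the appendices of \cite{FS}.

\begin{lemma}\label{L:Bus}
Fix $\rho\in(0,1)$. Almost surely, the limits $B^\rho(u,u')=\lim_j[G(u,v^j)-G(u',v^j)]$ exist whenever $v^j/j\to\xi_\rho$, and each $u$ is the starting point of a unique semi-infinite geodesic $\gamma^\rho_u$ with direction $\xi_\rho$. Two such geodesics coincide after they meet. For $z\ge u$ we have $B^\rho(u,z)\ge G(u,z)-\omega_z$, with equality if $z\in\gamma_u^\rho$. The increments of $B^\rho$ along a down-right path are independent, with $B^\rho(u,u+e_1)\sim\mathrm{Exp}(1-\rho)$ and $B^\rho(u,u+e_2)\sim\mathrm{Exp}(\rho)$.
\end{lemma}

Reflection in the origin gives the corresponding backward objects. Fix a column $a$ and parameters $0<\rho_-<\rho_+<1$. Define
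$$
J_k^\pm:=B^{\rho_\pm}((a,k),(a,k+1)),\qquad \hat J^\pm_k:=\lim_{j\to\infty}\big[G(u^j,(a-1,k+1))-G(u^j,(a-1,k))\big],
$$
where $u^j/j\to-\xi_{\rho_\pm}$. The families $J$ and $\hat J$ depend on disjoint sets of weights, so they are independent.

Their laws are described by a stationary queue. Let $\alpha_k\sim\mathrm{Exp}(\rho_-)$ and $\beta_k\sim\mathrm{Exp}(\rho_+)$, $k\in\Z$, be independent. Let $(Q_k)$ be the stationary solution of $Q_{k+1}=\beta_k+(Q_k-\alpha_k)^+$, so that $Q_k$ is a function of the inputs $(\alpha_j,\beta_j)_{j<k}$. The outputs are
$$
\tilde\alpha_k=\beta_k+(\alpha_k-Q_k)^+,\qquad\tilde\beta_k=\alpha_k\wedge Q_k.
$$

\begin{lemma}\label{L:queue}
For each $k$, the variables $Q_k$, $(\tilde\alpha_j)_{j<k}$ and $(\tilde\beta_j)_{j<k}$ are mutually independent, with laws $\mathrm{Exp}(\rho_+-\rho_-)$, $\mathrm{Exp}(\rho_-)$ and $\mathrm{Exp}(\rho_+)$ respectively. Moreover, $(\hat J_k^+,\hat J_k^-)_{k}\stackrel d=(\beta_k,\tilde\alpha_k)_{k}$.
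\end{lemma}

One checks directly that $(\alpha_k,\beta_k,Q_k)\mapsto(\tilde\alpha_k,\tilde\beta_k,Q_{k+1})$ is an involution. Hence the queue read backwards is a queue with the same law, with inputs and outputs exchanged. By reflection,
\begin{equation}\label{rev}
(J_k^+,J_k^-)_k\stackrel d=(\beta_{-k},\tilde\alpha_{-k})_k\stackrel d=(\tilde\beta_k,\alpha_k)_k.
\end{equation}

Let $u\le v$. An infinite up-right path from $u$ \emph{passes above} $v$ if it leaves the rectangle with corners $u$ and $v$ through the top side. Otherwise it \emph{passes below} $v$. The next proof is the argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}. We repeat it because we need constants that are uniform up to the axes.

\begin{lemma}\label{L:exit}
Let $(M,N)=v-u+(1,1)$ and $\zeta=\zeta(M,N)$. If $\rho>\zeta$, the probability that $\gamma_u^\rho$ passes below $v$ is at most
\begin{equation}\label{exit}
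\exp\left(-\frac{|\rho-\zeta|^3}{16}\Big(M+\frac{N}{(\rho\vee\zeta)^3}\Big)\right).
\end{equation}
If $\rho<\zeta$, the same bound holds for the probability that $\gamma^\rho_u$ passes above $v$.
\end{lemma}

\begin{proof}
Add a column to the right of the rectangle and a row above it. Give their sites the increments of $B^\rho$ as weights, with weight zero at the corner $v+(1,1)$. These weights are independent of each other and of the weights in the rectangle. By Lemma \ref{L:Bus}, the maximizing path from $u$ to the corner follows $\gamma_u^\rho$ until it leaves the rectangle. For $p,q\in(0,1)$, rescale the $N$ weights in the added column to have rate $p$ and the $M$ weights in the added row to have rate $1-q$. Let $G^{p,q}$ be the resulting passage time. An identity of Rains \cite{Rains}, in the form of \cite[Proposition 2.1]{EJS}, states that
$$
\E e^{(p-q)G^{p,q}}=\exp\int_q^p\phi(s)\,ds,\qquad\text{where }\phi(s)=\frac Ns+\frac M{1-s}.
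$$
Suppose $\rho>\zeta$. Let $\delta=(\rho-\zeta)/2$ and $p=\zeta+\delta$. If $\gamma_u^\rho$ passes below $v$, the maximizing path avoids the added row. This remains true when we increase the weights in the added column or decrease those in the added row, so $G^{p,\zeta}=G^{p,\rho}$. By the Cauchy--Schwarz inequality, the probability in question is at most
$$
\E e^{\frac\delta2(G^{p,\zeta}-G^{p,\rho})}\le\exp\left(-\frac12\int_\zeta^p\big(\phi(s+\delta)-\phi(s)\big)\,ds\right).
$$
Since $\phi'(\zeta)=0$, the integrand is at least $\frac12\delta^2\min_{[\zeta,\rho]}\phi''$. Between $\zeta$ and $\rho$ we have $\phi''\ge2M+2N/(\rho\vee\zeta)^3$, which gives \eqref{exit}. The case $\rho<\zeta$ is the same with rows and columns exchanged.
\end{proof}

\begin{lemma}\label{L:dir}
Let $u\le v$ and $1\le j\le|v-u|$, and let $z\in\gamma_{u,v}$ satisfy $|z-u|=j$. For all $\eta>0$,
$$
\P\big(|\zeta(z-u)-\zeta(v-u)|\ge\eta\big)\le Ce^{-cj\eta^3},
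$$
with absolute constants. The same holds with $v-z$ in place of $z-u$ if $|v-z|=j$.
\end{lemma}

\begin{proof}
Take $u=0$. We may assume that $j\eta^3$ is large. Moving a point of level at least $j$ by a bounded amount then changes $\zeta$ by $O(j^{-1/2})$, which is much smaller than $\eta$. Suppose $\zeta(v)+\eta\le1$, and let $\rho=\zeta(v)+\eta/2$. Let $z'$ be the highest site of level $j$ with $\zeta(z')<\zeta(v)+\eta$. By Lemma \ref{L:exit}, with probability at least $1-2e^{-cj\eta^3}$, the path $\gamma_0^\rho$ passes above $v$ and below $z'$. Two geodesics from $0$ do not meet again after separating, so on this event $\zeta(z)\le\zeta(z')$. The other inequality is symmetric, and the last claim follows by reflection.
\end{proof}

For $1\le a\le v_1$, let $\pi_v(a)$ be the row in which $\gamma_{0,v}$ steps from column $a-1$ to column $a$. It is the maximizer of
\begin{equation}\label{argmax}
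k\mapsto G(0,(a-1,k))+G((a,k),v),\qquad0\le k\le v_2.
\end{equation}
Given $\theta>0$ and $0<\eps\le1/20$, we say that a vector is \emph{aligned} if its slope lies in $[\theta(1-\eps),\theta(1+\eps)]$. We choose $\rho_\pm$ so that $\xi_{\rho_\pm}$ has slope $\theta(1\pm10\eps)$. Note that $\rho_+/\rho_-\le1+20\eps$.

\begin{lemma}\label{L:comp}
Let $\theta\le\bar\theta$, $b\in\R$ and $n>0$. Each of the following statements holds with probability at least $1-Ce^{-cn\eps^3}$, where the constants depend only on $\bar\theta$.
\begin{enumerate}
\item If $v-(a,b)$ is aligned and $\theta(v_1-a)\ge n$, then
$$J_k^+\le G((a,k),v)-G((a,k+1),v)\le J_k^-\quad\text{for all }|k-b|\le4\eps n.$$
\item If $(a,b)-u$ is aligned and $\theta(a-u_1)\ge n$, then
$$\hat J_k^+\le G(u,(a-1,k+1))-G(u,(a-1,k))\le\hat J_k^-\quad\text{for all }|k-b|\le4\eps n.$$
\item If $v-(a,\theta a)$ is aligned and $n=\theta\min(a,v_1-a)$, then $|\pi_v(a)-\theta a|\le3\eps n$.
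\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $n\eps^3$ is large, so that rounding changes the slopes below by a relative amount much smaller than $\eps$. Suppose that the slopes of $\xi_\rho$ and $(M,N)$ are at most $2\bar\theta$ and that their ratio differs from one by at least $\eps/10$. Then $|\rho-\zeta|\ge c\eps(\rho\vee\zeta)$, so \eqref{exit} is at most $e^{-cN\eps^3}$. We apply this a bounded number of times, always with $N\ge n/2$.

For the first statement, the slopes of the vectors $v-(a,k)$ lie between $\theta(1-5\eps)$ and $\theta(1+5\eps)$. With the required probability, the geodesic with parameter $\rho_+$ from the lowest of the points $(a,k)$ passes above $v$. Then so does $\gamma_{(a,k)}^{\rho_+}$ for every $k$ in the range. This path therefore meets $\gamma_{(a,k+1),v}$ at some site $z$, and Lemma \ref{L:Bus} gives
$$
J_k^+\le G((a,k),z)-G((a,k+1),z)\le G((a,k),v)-G((a,k+1),v).
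$$
The upper bound is obtained in the same way from $\rho_-$ and the highest point. The second statement follows by reflection.

For the third statement, note that $v$ is aligned. If $a\le v_1-a$, consider the two semi-infinite geodesics from $0$ with slopes $\theta(1\pm3\eps/2)$. With the required probability, they pass on opposite sides of $v$, and both pass between the points $(a,\theta a\pm3\eps n)$, whose slopes are $\theta(1\pm3\eps)$. The path $\gamma_{0,v}$ is trapped between them. If $a>v_1-a$, use the backward geodesics from $v$ with the same two slopes. The slopes of $v-(a,\theta a\pm3\eps n)$ are at most $\theta(1-2\eps)$ and at least $\theta(1+2\eps)$ respectively, so the same argument applies.
\end{proof}

\section{A single branch}

\subsection{The ancestors in one column}

Let $X_k=\hat J_k^+-J_k^-$ and $Y_k=\hat J_k^--J_k^+$. Given an integer $w\ge1$, call the row $k$ a \emph{candidate} if
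$$
X_k+\dots+X_{k+i-1}\le0\le Y_{k-i}+\dots+Y_{k-1}\qquad\text{for all }1\le i\le w.
$$

\begin{lemma}\label{L:trap}
Suppose $v-(a,\theta a)$ is aligned, $n=\theta\min(a,v_1-a)$ and $w\le\eps n$. With probability at least $1-Ce^{-cn\eps^3}$, the row $\pi_v(a)$ is a candidate and $|\pi_v(a)-\theta a|\le3\eps n$. Given two such points $v$ in one column, the conclusion holds simultaneously for all sites between them, with a bound of the same form.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L:comp} with $b=\theta a$ and $u=0$. The increments of \eqref{argmax} then lie between $X_k$ and $Y_k$ within distance $w$ of the maximizer, so the maximizer is a candidate. For the last claim, recall that both $\pi_v(a)$ and the increments of \eqref{argmax} are nondecreasing in $v_2$, by the usual crossing of paths.
\end{proof}

The first bound in the next lemma is of the type used in \cite{BBS}. The second is the main estimate of the paper.

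\begin{lemma}\label{L:cand}
Let $K\ge1$, and suppose that $\delta:=\rho_+/\rho_--1\le\min(1,Kw^{-1/2})$. For $1\le d\le w$,
$$
\P(k\text{ is a candidate})\le\frac{CK^2}w,\qquad\sum_{i=1}^d\P(k\text{ and }k+i\text{ are candidates})\le\frac{CK^6}w\sqrt{\frac dw},
$$
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Take $k=0$. By Lemma \ref{L:queue} and \eqref{rev}, we can use two independent queues, the second marked with primes, and write
$$
X_j=\beta_j-\alpha_j',\qquad Y_j=\tilde\alpha_j-\tilde\beta_j'=X_j+(\alpha_j-Q_j)^++(\alpha_j'-Q_j')^+.
$$
After multiplying all variables by $\rho_-$, the rates of $\alpha_j$, $\beta_j$ and $Q_j$ are $1$, $1+\delta$ and $\delta$. Define
$$
U_i=\sum_{j=0}^{i-1}X_j,\quad\bar U_i=\sum_{j=0}^{i-1}Y_j,\quad\Xi_i=\bar U_i-U_i,\quad T_0=\min\{i:U_i>0\},\quad T=T_0\wedge d.
$$
The process $\Xi$ is nondecreasing. By time reversal, $\P(T_0>i)$ is the probability that $U$ reaches a new minimum at time $i$. By the memoryless property, each new minimum lies below the previous one by an $\mathrm{Exp}(1)$ amount. Hence
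$$
\sum_{i=1}^d\P(T_0>i)=\E\Big[-\min_{0\le i\le d}U_i\Big]\le C\sqrt d+\delta d\le CK\sqrt d.
$$
It follows that
\begin{equation}\label{ladder}
\E T\le CK\sqrt d,\qquad p_w:=\P(T_0>w)\le CKw^{-1/2}.
\end{equation}
By Lemma \ref{L:queue}, the sequence $(-Y_j)_{j<0}$ is i.i.d.\ with the law of $X_0$. It is independent of $Q_0$, $Q_0'$ and all inputs with nonnegative indices. Thus $0$ is a candidate with probability $p_w^2$, which proves the first bound.

Call $i\ge1$ a \emph{record} if $\bar U_i\ge\max_{0\le j<i}\bar U_j$. If $0$ and $i\le w$ are both candidates, then three events occur:
\begin{itemize}
\item the candidate condition on $(Y_j)_{j<0}$ at $0$;
\item the event that $i<T_0$ and $i$ is a record;
\item the candidate condition on $(X_j)_{j\ge i}$ at $i$.
\end{itemize}
The second event depends only on $Q_0$, $Q_0'$ and the inputs with indices in $[0,i)$. The three events are therefore independent, and
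\begin{equation}\label{pairs}
\sum_{i=1}^d\P(0\text{ and }i\text{ are candidates})\le p_w^2\,\E\mathcal R,\qquad\mathcal R:=\#\{\text{records }i\le d\text{ with }i<T_0\}.
\end{equation}

We next compare $\mathcal R$ with $\Xi_T$. The increment $Y_{i-1}$ is the sum of $\beta_{i-1}$ and a quantity that depends only on $\alpha_{i-1}$, $\alpha'_{i-1}$ and the past. So, given the past and given that $i$ is a record, the running maximum of $\bar U$ increases on average by at least $1/(1+\delta)$. The time $T_0$ is a record, because $\bar U_{T_0}>\Xi_{T_0}\ge\bar U_j$ for $j<T_0$. Summing over $i\le T$ gives
$$
\E\mathcal R+\P(T_0\le d)\le(1+\delta)\,\E\Big[\max_{0\le i\le T}\bar U_i\Big]\le(1+\delta)\big(\E[U_{T_0};T_0\le d]+\E\Xi_T\big).
$$
By the memoryless property, $(1+\delta)\E[U_{T_0};T_0\le d]=\P(T_0\le d)$. These terms cancel, and so $\E\mathcal R\le2\E\Xi_T$.

Finally, iterating the recursion for $Q$ gives
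$$
\sum_{j=0}^{T-1}(\alpha_j-Q_j)^+=(\Lambda-Q_0)^+,\qquad\Lambda:=\max_{1\le i\le T}\Big(\beta_{i-1}+\sum_{j=0}^{i-1}(\alpha_j-\beta_j)\Big).
$$
The variable $Q_0$ is independent of $\Lambda$ and has density at most $\delta$, so $\E(\Lambda-Q_0)^+\le\delta\E[\Lambda^2]/2$. The time $T$ is a stopping time for the inputs, and $0\le\E[\alpha_j-\beta_j]\le\delta$. By Doob's inequality, Wald's identities and \eqref{ladder},
$$
\E[\Lambda^2]\le C\big(\E T+\delta^2\E[T^2]\big)\le C(1+\delta^2d)\,\E T\le CK^3\sqrt d.
$$
The second queue is treated identically, so $\E\Xi_T\le CK^4\sqrt{d/w}$. Substituting into \eqref{pairs} completes the proof.
\end{proof}

\subsection{The tail distribution}

A cell $v$ belongs to $\Pop_t$ only if the weights on a fixed path from $0$ to $v$ sum to at most $t$. For $|v|>2t$, this has probability at most $e^{-c|v|}$. Deleting all cells of level greater than $2t$ therefore changes $S_t(m)$ and $L_{t,k}$ by $O(e^{-ct})$ in $L^1$. \emph{From now on, $t\ge1$ and $\Pop_t$ denotes the population after this deletion.} In particular, $\#\Pop_t\le6t^2$.

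Say that a cell $u$ has height at least $H$ if it has a descendant of level at least $|u|+H$, born at any time.

\begin{proposition}\label{P:height}
For $1\le H\le R$,
$$
\E\,\#\{u:|u|\le R,\ u\text{ has height at least }H\}\le CR^2H^{-2/3}.
$$
\end{proposition}

\begin{proof}
For integers $a\ge q\ge1$, let $N(a,q)$ be the number of distinct values of $\pi_v(a)$ with $v_1=a+q$ and $0\le v_2\le16(a+q)$. We first show that
\begin{equation}\label{column}
\E N(a,q)\le Caq^{-2/3}.
\end{equation}
For a row $b\le16(a+q)$, let $\theta=b/(a+q)$ and $n=n(b)=\theta q$. Suppose $n\ge20^3$, and put $w=\lfloor n^{2/3}\rfloor$ and $K_*=\lfloor n^{1/3}/20\rfloor$. Let $N_b$ be the number of values of $\pi_v(a)$ coming from the block $b\le v_2\le b+w$.

For $1\le K\le K_*$, apply Lemma \ref{L:trap} with $\eps=Kn^{-1/3}$. It gives an event $E_K$, with $\P(E_K^c)\le Ce^{-cK^3}$, on which $N_b$ is at most the number $N'_K$ of candidates in a fixed interval of $CKw$ rows. By Lemma \ref{L:cand}, the number of candidates in $w$ consecutive rows has second moment at most $CK^6$. Hence $\|N_K'\|_2\le CK^4$. Splitting according to the first $K$ for which $E_K$ occurs, we get
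$$
\E N_b\le\E N_1'+\sum_{K=2}^{K_*}\|N_K'\|_2\,\P(E_{K-1}^c)^{1/2}+(w+1)\P(E_{K_*}^c)\le C.
$$
Cover the rows with $n(b)\ge20^3$ by consecutive blocks. Since $n(b)\le b$, the function $n(\cdot)$ varies by at most a factor of two on each block. The number of blocks is therefore at most
$$
1+C\sum_{b=1}^{16(a+q)}\Big(\frac{bq}{a+q}\Big)^{-2/3}\le Caq^{-2/3}.
$$
At most $Ca/q$ rows remain, and \eqref{column} follows.

For the proposition, we may assume that $H\ge4$ is an integer. Suppose $u$ has a descendant $v$ with $|v|=|u|+H$. By symmetry, it suffices to count those $u$ for which $v_1-u_1\ge H/2$. If $v_2>2v_1$, then $\zeta(v-u)\le1/2$ and $\zeta(v)>0.58$. By Lemma \ref{L:dir} and a sum over $v$, the expected number of such $u$ is at most $CR^2e^{-cH}$.

If $v_2\le2v_1$, let $q=\lfloor H/4\rfloor$, and let $a$ be the smallest multiple of $q$ exceeding $u_1$. Then $\gamma_{0,v}$ visits column $a+q$, and does so in rows no higher than $2(a+H)\le16(a+q)$. Thus $u$ is among the $H$ most recent strict ancestors of a cell counted by $N(a,q)$. The number of such $u$ is at most $H\sum_aN(a,q)$, where $a$ runs over the positive multiples of $q$ up to $R+q$. Now apply \eqref{column}.
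\end{proof}

For $j\le|v|$, let $A_j(v)$ be the ancestor of $v$ at level $j$.

\begin{proposition}\label{P:sector}
If $j\le|v|\le2t$ and $j\eta^3\ge1$, then
\begin{equation}\label{wide}
\E\,\#\{v':j\le|v'|\le2t,\ |\zeta(v')-\zeta(v)|\ge\eta,\ A_j(v')=A_j(v)\}\le Ct^2\eta\,e^{-cj\eta^3}.
\end{equation}
For all $x>0$ and $R\ge0$,
\begin{equation}\label{late}
\E\,\#\{u:|u|\ge R,\ D_t(u)\ge xt^2\}\le Cx^{-4}e^{-cRx^3}.
\end{equation}
\end{proposition}

\begin{proof}
Lemma \ref{L:dir} gives $\P(A_j(v')=A_j(v))\le C\exp(-cj|\zeta(v')-\zeta(v)|^3)$. Since $\eta\ge(2t)^{-1/3}$, at most $C_1t^2\eta$ sites with $|v'|\le2t$ have $\zeta(v')$ in a given interval of length $\eta$. Summing over consecutive intervals proves \eqref{wide}.

Now take $\eta=x/(4C_1)$. If $j\eta^3\ge1$, at most $xt^2/2$ cells satisfy $|\zeta(v')-\zeta(v)|<\eta$. By \eqref{wide} and Markov's inequality,
$$
\P\big(D_t(A_j(v))\ge xt^2\big)\le Ce^{-cjx^3}.
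$$
This bound is trivial if $j\eta^3<1$. Each $u$ counted in \eqref{late} equals $A_{|u|}(v)$ for at least $xt^2$ cells $v\in\Pop_t$. The left side of \eqref{late} is therefore at most $Cx^{-1}\sum_{j\ge R}e^{-cjx^3}$. It vanishes for $x>6$, so \eqref{late} follows.
\end{proof}

At most $H\#\Pop_t/m$ cells have $m$ descendants in $\Pop_t$ and height less than $H$, for any integer $H$. If $m\le t^{5/3}$, take $H=\lceil m^{3/5}\rceil$ in Proposition \ref{P:height}. Together with \eqref{late}, this gives
\begin{equation}\label{upper}
\E S_t(m)\le C\min\big(t^2m^{-2/5},(m/t^2)^{-4}\big)\qquad\text{for all }m\ge1.
\end{equation}

\subsection{The limiting distribution}

In this subsection $\rho\in(0,1)$ is fixed, $\theta$ is the slope of $\xi_\rho$, and $\tau,\chi$ are as in Lemma \ref{L:DV}. Constants may depend on $\rho$ and on the limiting parameters. Given a scale $\ell$, a column $a$ and a cell $v$ with $v_1>a$, define $r^\ell$ and the \emph{coordinates} $(\mu^\ell,s^\ell)$ of $v$ by
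$$
z:=(a,\theta a)=r^\ell\ell\xi_\rho,\qquad v=z+s^\ell\ell\xi_\rho+\mu^\ell s^\ell\tau\ell^{2/3}e_2.
$$

\begin{proposition}\label{P:local}
Let $\ell\to\infty$ along a sequence. Suppose that $r^\ell\to r\in(0,\infty]$, and that the coordinates of $v^i$ converge to $(\mu_i,s_i)\in\R\times(0,\infty]$, with $\min(r,s_i)<\infty$, for $0\le i\le k$. Then
$$
\P\big(\pi_{v^0}(a)=\dots=\pi_{v^k}(a)\big)\longrightarrow\P\big(Z_r(\mu_0,s_0)=\dots=Z_r(\mu_k,s_k)\big).
$$
Two events of this form, with the same $\ell$ and different values of $\rho$, are asymptotically independent.
\end{proposition}

\begin{proof}
\emph{Step 1: the profiles.} Let $k_x=\lfloor\theta a+x\tau\ell^{2/3}\rfloor$, and define
\begin{align*}
h^\ell(x)&=\frac{G(0,(a-1,k_x))-G(0,(a-1,k_0))-(k_x-k_0)/\rho}{\chi\ell^{1/3}},\\
g_i^\ell(x)&=\frac{G((a,k_x),v^i)-G((a,k_0),v^i)+(k_x-k_0)/\rho}{\chi\ell^{1/3}}.
\end{align*}
We claim that these converge jointly in law, uniformly on compact sets, to $\mathfrak h_r$ and $\mathfrak g_{\mu_i,s_i}$. If $r$ and all $s_i$ are finite, this is Lemma \ref{L:DV}.

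For infinite parameters we use a local comparison, as in \cite{CP}. Suppose $s_i=\infty$. Define $g^\ell_{i,K}$ by replacing $v^i$ with the site nearest to the point with coordinates $(\mu_i,K)$. Apply the first part of Lemma \ref{L:comp} to both sites, with $b=\theta a$, $\eps=K^{-1/4}\ell^{-1/3}$, $n=\rho^2K\ell/2$, and with the slope $\theta+\mu_i\tau(1-\rho)^{-2}\ell^{-1/3}$ in place of $\theta$. Fix $R$, and take $K$ and then $\ell$ large. Outside an event of probability $C\exp(-cK^{1/4})$,
$$
\sup_{|x|\le R}|g_i^\ell(x)-g^\ell_{i,K}(x)|\le\frac1{\chi\ell^{1/3}}\sum_{j=k_{-R}}^{k_R}(J_j^--J_j^+).
$$
The right side has mean at most $CRK^{-1/4}$. The same estimate compares $g^\ell_{i,K}$ with $g^\ell_{i,K'}$ for $K'>K$. By Lemma \ref{L:DV}, $\mathfrak g_{\mu_i,K}$ is therefore Cauchy in probability as $K\to\infty$, and $\mathfrak g_{\mu_i,\infty}$ exists. If $r=\infty$, we replace the origin by $\lfloor z-K\ell\xi_\rho\rfloor$ and use the second part of Lemma \ref{L:comp} in the same way. Letting $\ell\to\infty$ and then $K\to\infty$ proves the claim.

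\emph{Step 2: the maximizers.} The point $Z_i^\ell=(\pi_{v^i}(a)-\theta a)/(\tau\ell^{2/3})$ maximizes $h^\ell+g_i^\ell$. The quantity $\theta\min(a,v_1^i-a)$ is of order $\ell$. So Lemma \ref{L:trap}, with $\eps=K\ell^{-1/3}$ and $K$ large, shows that $Z_i^\ell$ is tight. In any joint subsequential limit, the limit of $Z_i^\ell$ maximizes $\mathfrak h_r+\mathfrak g_{\mu_i,s_i}$.

The two summands are independent. At least one of them is a rescaled and shifted parabolic Airy$_2$ process, whose increments on compact intervals are absolutely continuous with respect to those of a Brownian motion \cite{CH}. The sum of a Brownian motion and a fixed continuous function almost surely has a unique maximizer on a compact interval \cite[Lemma 2.6]{KP}. Hence the maximizer is unique, and $(Z_i^\ell)_i\Rightarrow(Z_r(\mu_i,s_i))_i$.

\emph{Step 3: separation.} Take $w=\lfloor\ell^{2/3}\rfloor$ and $\eps=K\ell^{-1/3}$. By Lemma \ref{L:trap}, outside an event of probability $Ce^{-cK^3}$, all the rows $\pi_{v^i}(a)$ are candidates in a fixed interval of $CKw$ rows. By Lemma \ref{L:cand}, for small $\eta>0$,
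$$
\limsup_{\ell\to\infty}\P\big(0<|Z_i^\ell-Z_0^\ell|\le\eta\big)\le Ce^{-cK^3}+CK^7\eta^{1/2}.
$$
Let $\eta\to0$ and then $K\to\infty$. We see that the event $\{Z_0^\ell=\dots=Z_k^\ell\}$ is approximated in probability by $\{\max_i|Z_i^\ell-Z_0^\ell|\le\eta\}$. With Step 2, this proves the first assertion.

\emph{Step 4: independence.} Fix $\eta>0$, and let $\mathcal C$ be the convex cone $\{u\ne0:|\zeta(u)-\rho|<\eta\}$. Consider a passage time $G(u,u')$ appearing in $h^\ell(x)$ or $g_i^\ell(x)$ for a fixed $x$. Then $\zeta(u'-u)\to\rho$, and eventually $u\in\mathcal C\cup\{0\}$. By Lemma \ref{L:dir} and a union bound, with probability tending to one, $\gamma_{u,u'}$ stays in $\mathcal C$ after its first $\ell^{1/4}$ steps. The weight of these first steps is $O(\ell^{1/4}\log\ell)$ with probability tending to one. Setting all weights outside $\mathcal C$ to zero therefore changes $h^\ell(x)$ and $g_i^\ell(x)$ by $o(1)$ in probability.

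For two different values of $\rho$, the cones can be chosen disjoint. So the two families of profiles converge jointly to independent limits. Steps 2 and 3 then apply to both families at once.
\end{proof}

\begin{remark}\label{R:pos}
\em Proposition \ref{P:local} holds along every sequence, including sequences in which two cells have the same limiting coordinates. A diagonal argument therefore shows that $\P(Z_r(\mu',s')=Z_r(\mu,s))\to1$ as $(\mu',s')\to(\mu,s)$. It follows that $\Theta>0$ and $V_r(s,T)>0$ almost surely, for $s<T$.
\end{remark}

Let $D_t^H(u)$ be the number of descendants $v'\in\Pop_t$ of $u$ with $v_1'-u_1<H\ell$.

\begin{proposition}\label{P:clone}
Fix $\sigma\in(0,1)$, and let $v=\lfloor\sigma t\xi_\rho\rfloor$ and $u=(a,\pi_v(a))$. Let $t\to\infty$ and $\ell\to\infty$.
\begin{enumerate}
\item If $\ell=t$ and $r^\ell\to r\in(0,\sigma)$, then $D_t(u)/t^{5/3}\Rightarrow\kappa_\rho V_r(\sigma-r,1-r)$.
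\item If $\ell=o(t)$ and $r^\ell\to r\in(0,\infty)$, then $D_t(u)/(t^2\ell^{-1/3})\Rightarrow\kappa_\rho\Theta_r/2$.
\item If $\ell=o(t)$ and $s^\ell\to s\in(0,\infty)$, then $D_t^H(u)/\ell^{5/3}\Rightarrow\kappa_\rho V_\infty(s,H/(1-\rho)^2)$.
\end{enumerate}
In each case the limit is finite almost surely, and two such variables with different values of $\rho$ are asymptotically independent.
\end{proposition}

\begin{proof}
Put $L=t$ in the first two cases and $L=\ell$ in the third. A cell $v'$ descends from $u$ exactly when $v_1'\ge a$ and $\pi_{v'}(a)=\pi_v(a)$. Write the sum over $v'$ as an integral, using
$$
v'=\lfloor z+s'L\xi_\rho+y\tau L\ell^{-1/3}e_2\rfloor,\qquad s'\ge0,\ y\in\R.
$$
The Jacobian is $\kappa_\rho L^2\ell^{-1/3}$, and the relevant range of $s'$ is bounded. The coordinates of $v'$ converge to $(y/s',s')$ in the first and third cases, and to $(y/s',\infty)$ in the second. By the shape theorem, for almost every $(y,s')$, the indicator of $\{v'\in\Pop_t\}$ converges in probability to $\1\{r+s'<1\}$, $\1\{s'<1\}$ and $1$ in the three cases.

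First restrict the integral to $|y|\le R$. The normalized counts are then bounded. By Proposition \ref{P:local} and dominated convergence, their moments converge to those of the corresponding landscape integrals, and mixed moments for different $\rho$ factorize in the limit. As $R\to\infty$, the landscape integrals increase to the stated limits. In the second case we use
$$
\int_0^1\!\!\int_\R\1\{Z_r(y/s',\infty)=Z_r(0,\infty)\}\,dy\,ds'=\Theta_r/2.
$$
It remains to show that the normalized contribution of $|y|>R$ tends to zero in probability as $R\to\infty$, uniformly for large $t$. This also shows that the limits are finite.

In the first two cases, $|y|>R$ implies $|\zeta(v')-\zeta(v)|\ge cR\ell^{-1/3}$. The required bound is then \eqref{wide} with $j=a$.

In the third case, by the tightness in Step 2 above, we may work on the event $|\pi_v(a)-\theta a|\le R_0\ell^{2/3}$, where $R_0\ge1$. Let $0\le v_1'-a<H\ell$ and $d=v_2'-\theta v_1'$. Suppose that $3R_0\ell^{2/3}\le d\le\ell$, and put $z'=(a,\lceil\theta a+R_0\ell^{2/3}\rceil)$ and $j=|v'-z'|\le C\ell$. If $v'$ descends from $u$, its ancestor $z''$ at level $|z'|$ lies weakly to the right of $z'$. Hence
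$$
\zeta(v'-z'')\ge\zeta(v'-z')\ge\rho+cd/j.
$$
On the other hand, $\zeta(v')=\rho+O(d/t)$ and $j=o(t)$. By Lemma \ref{L:dir}, this has probability at most $C\exp(-cd^3/\ell^2)$. Negative $d$ is treated in the same way, with $z'=(a,\lfloor\theta a-R_0\ell^{2/3}\rfloor)$.

Summing over $v'$, the expected number of descendants with $R\ell^{2/3}\le|d|\le\ell$ is at most $C\ell^{5/3}e^{-cR^3}$ for $R\ge3R_0$. The expected number with $\ell/2\le|d|\le\ell$ tends to zero. The path from $u$ to a descendant with $|d|>\ell$ must cross that range, so with probability tending to one there is no such descendant.
\end{proof}

\section{Law of Large Numbers}

\subsection{Counting cells through their descendants}

Let $\mathcal H$ be the set of cells whose parent is their left neighbor. Exchanging the two coordinates shows that $S_t(m)$ is, apart from the founder, the sum of two terms with the law of
$$
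S_t^{\mathcal H}(m):=\#\{u\in\mathcal H:D_t(u)\ge m\}.
$$
It therefore suffices to prove convergence in $L^1$ for $S_t^{\mathcal H}(m)$, with half the limit.

Let $f:[0,\infty)\to[0,1]$ be continuous, nondecreasing and zero near the origin. Then $\varphi(x):=f(x)/x$ is bounded and continuous on $[0,\infty]$. The ancestors of $v$ that lie in $\mathcal H$ are the cells $(a,\pi_v(a))$, $1\le a\le v_1$. Sharing the contribution of each cell equally among its descendants, we obtain
\begin{equation}\label{share}
S(f):=\sum_{u\in\mathcal H}f\Big(\frac{D_t(u)}m\Big)=\frac1m\sum_{v\in\Pop_t}\sum_{a=1}^{v_1}\varphi\Big(\frac{D_t(a,\pi_v(a))}m\Big).
\end{equation}
We write the sum over $v$ as an integral with $v=\lfloor\sigma t\xi_\rho\rfloor$. The Jacobian is $2\rho(1-\rho)\sigma t^2$, the range of $\sigma$ is bounded, and $\1\{v\in\Pop_t\}\to\1\{\sigma<1\}$ in probability for $\sigma\neq1$. We write the sum over $a$ as an integral over $r$ or $s$, with Jacobian $(1-\rho)^2\ell$.

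We will use the following fact, which is proved by expanding the square. Let $W_t(x)$ be uniformly bounded random variables, indexed by the points of a finite measure space. Suppose that $\E W_t(x)\to e(x)$ and $\E[W_t(x)W_t(x')]\to e(x)e(x')$ for almost all $x,x'$. Then
\begin{equation}\label{average}
\int W_t(x)\,dx\longrightarrow\int e(x)\,dx\qquad\text{in }L^2.
\end{equation}
In our applications $x$ consists of $\rho$, $\sigma$ and one of $r,s$. Almost every pair has different values of $\rho$, so Proposition \ref{P:clone} supplies both hypotheses.

\subsection{Proof of the main result for the whole population}

\begin{proof}[Proof of Theorem \ref{T:main}]
The function $F_0$ is nonincreasing and satisfies $F_0(y)\le1/y$. It has countably many discontinuities, and $\rho\mapsto\kappa_\rho$ takes each value at most twice. Hence $F$ is nonincreasing and, by dominated convergence, continuous. We now treat three regimes.

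\emph{The crossover.} Suppose $m/t^{5/3}\to y\in(0,\infty)$. Take $\ell=t$ and $a=\lceil r(1-\rho)^2t\rceil$. By \eqref{share}, \eqref{average} and the first part of Proposition \ref{P:clone},
\begin{equation}\label{lim1}
\frac{S(f)}{t^{4/3}}\longrightarrow\frac1y\int_0^12\rho(1-\rho)^3\int_0^1\!\!\int_0^\sigma\sigma\,\E\,\varphi\big(\kappa_\rho V_r(\sigma-r,1-r)/y\big)\,dr\,d\sigma\,d\rho
\end{equation}
in $L^1$. If $f$ is replaced by $\1_{[b,\infty)}$, the right side equals $F(by)/2$.

\emph{Sectors.} Suppose $t^{5/3}\ll m\ll t^2$. Take $\ell=(t^2/m)^3$, so that $1\ll\ell\ll t$ and $m=t^2\ell^{-1/3}$. By \eqref{late}, the terms of \eqref{share} with $a>H\ell$ have total mean at most $C\ell^{4/3}e^{-cH}$, where the constants depend on $f$. To the remaining terms we apply \eqref{average} and the second part of Proposition \ref{P:clone}, with $a=\lceil r(1-\rho)^2\ell\rceil$. The measure $(1-\rho)^2\,dr$ on $0<r\le H/(1-\rho)^2$ has mass $H$, so the total measure is finite. Letting $H\to\infty$ gives
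\begin{equation}\label{lim2}
\frac{S(f)}{(m/t^2)^{-4}}\longrightarrow\int_0^1\rho(1-\rho)^3\int_0^\infty\E\,\varphi(\kappa_\rho\Theta_r/2)\,dr\,d\rho
\end{equation}
in $L^1$. The right side is finite by \eqref{upper}. If $f$ is replaced by $\1_{[b,\infty)}$, then by \eqref{scaling} the inner integral is $\frac34b^{-4}(\kappa_\rho/2)^3\E[\Theta^3]$, and the right side equals
$$
\frac34b^{-4}\,\E[\Theta^3]\int_0^1\rho^5(1-\rho)^7\,d\rho=\frac{c_sb^{-4}}2.
$$
Thus $c_s<\infty$, and $c_s>0$ by Remark \ref{R:pos}.

\emph{Bubbles.} Suppose $1\ll m\ll t^{5/3}$. Take $\ell=m^{3/5}$, so that $1\ll\ell\ll t$. For $H'\ge H$, define
$$
S^{H,H'}:=\sum_{u\in\mathcal H\cap\Pop_t}\frac{D_t^H(u)}{D_t^{H'}(u)}f\Big(\frac{D_t^{H'}(u)}m\Big)=\frac1m\sum_{v\in\Pop_t}\ \sum_{\substack{1\le a\le v_1\\ v_1-a<H\ell}}\varphi\Big(\frac{D_t^{H'}(a,\pi_v(a))}m\Big).
$$
The term of $u$ agrees with its term in $S(f)$ unless $u$ has height at least $H\ell$. By Proposition \ref{P:height}, for large $t$,
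\begin{equation}\label{trunc}
\E|S(f)-S^{H,H'}|\le CH^{-2/3}t^2m^{-2/5}.
\end{equation}
Put $v_1-a=\lfloor s(1-\rho)^2\ell\rfloor$. By \eqref{average} and the third part of Proposition \ref{P:clone}, the ratio $S^{H,H'}/(t^2m^{-2/5})$ converges in $L^1$ to
$$
I_{H,H'}:=\int_0^1\rho(1-\rho)^3\int_0^{H/(1-\rho)^2}\E\,\varphi\big(\kappa_\rho V_\infty(s,H'/(1-\rho)^2)\big)\,ds\,d\rho.
$$
Let $H'\to\infty$, using bounded convergence, and then $H\to\infty$, using monotone convergence. By \eqref{trunc},
\begin{equation}\label{lim3}
\frac{S(f)}{t^2m^{-2/5}}\longrightarrow\int_0^1\rho(1-\rho)^3\int_0^\infty\E\,\varphi\big(\kappa_\rho V_\infty(s,\infty)\big)\,ds\,d\rho
\end{equation}
in $L^1$. The right side is finite by \eqref{upper}. If $f$ is replaced by $\1_{[b,\infty)}$, then by \eqref{scaling} the inner integral is $\frac32b^{-2/5}\kappa_\rho^{-3/5}\E[V^{-3/5}]$, and the right side equals
$$
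\frac32\,2^{-3/5}b^{-2/5}\,\E[V^{-3/5}]\int_0^1\rho^{1/5}(1-\rho)^{11/5}\,d\rho=\frac{c_bb^{-2/5}}2.
$$
Thus $c_b<\infty$. Since $S(f)\ge S^{H,H}$, the limit in \eqref{lim3} is at least $I_{H,H}$. For $s<T<\infty$ we have $0<V_\infty(s,T)<\infty$ almost surely, by Remark \ref{R:pos} and Proposition \ref{P:clone}. So $I_{H,H}>0$ for a suitable $f$, and $c_b>0$.

\emph{Conclusion.} The right sides of \eqref{lim1}, \eqref{lim2} and \eqref{lim3} are monotone in $f$. For small $\eta>0$, choose admissible functions $f_\pm$ with
$$
\1_{[1+\eta,\infty)}\le f_-\le\1_{[1,\infty)}\le f_+\le\1_{[1-\eta,\infty)}.
$$
Then $S(f_-)\le S_t^{\mathcal H}(m)\le S(f_+)$. Letting $\eta\to0$, we find that in the three regimes, respectively,
\begin{equation}\label{three}
\frac{S_t(m)}{t^{4/3}}\to F(y),\qquad\frac{S_t(m)}{(m/t^2)^{-4}}\to c_s,\qquad\frac{S_t(m)}{t^2m^{-2/5}}\to c_b\qquad\text{in }L^1.
\end{equation}

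Let $y_j\to0$. By the first limit in \eqref{three}, we can choose $t_j\ge j$ so large that $m_j=y_jt_j^{5/3}\ge j$ and $|t_j^{-4/3}\E S_{t_j}(m_j)-F(y_j)|\le y_j^{-2/5}/j$. The third limit then gives $y_j^{2/5}F(y_j)\to c_b$. The same argument with the second limit gives $y^4F(y)\to c_s$ as $y\to\infty$. Since $F$ is nonincreasing, it is positive everywhere. Finally, every sequence with $1\ll m\ll t^2$ has a subsequence that lies in one of the three regimes, so the theorem follows from \eqref{three}.
\end{proof}

\subsection{Proof of the main result for a sample}

\begin{proof}[Proof of Theorem \ref{T:sample}]
In the first case, let $\lambda=2/5$, $c_*=c_b$ and $b_t=t^2p^{2/5}$. In the second, let $\lambda=4$, $c_*=c_s$ and $b_t=(pt^2)^4$. In both cases $p\to0$ and $k>\lambda$. Let $\bar L_k$ be the number of cells with at least $k$ sampled descendants.

Let $W$ be the index of the $k$th success in an independent sequence of trials with success probability $p$. Then $\E[\bar L_k\mid\omega]=\E[S_t(W)\mid\omega]$. The variable $pW$ converges in law to a Gamma variable with shape $k$, and $\P(pW\le x)\le x^k/k!$. Hence $(pW)^{-\lambda}$ is uniformly integrable. By Theorem \ref{T:main}, $\E|S_t(m)/b_t-c_*(pm)^{-\lambda}|\to0$ uniformly for $pm$ in compact subsets of $(0,\infty)$. By \eqref{upper}, this expectation is always at most $C(pm)^{-\lambda}$. Therefore
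\begin{equation}\label{mean}
\frac{\E[\bar L_k\mid\omega]}{b_t}\longrightarrow c_*\frac{\Gamma(k-\lambda)}{\Gamma(k)}\qquad\text{in }L^1.
\end{equation}

It remains to control the randomness of the sample. Let $\bar L_k^R$ count only the cells of level less than $R$. Let $\Delta_v$ be the difference between the values of $\bar L_k^R$ when $v$ is and is not sampled. Then $0\le\Delta_v\le R+1$. Also, $p\sum_v\E[\Delta_v\mid\omega]$ is $k$ times the conditional mean number of cells of level less than $R$ with exactly $k$ sampled descendants. By the Efron--Stein inequality,
$$
\E\big[\mathrm{Var}(\bar L_k^R\mid\omega)\big]\le p\sum_v\E[\Delta_v^2]\le k(R+1)\,\E\bar L_k\le C(R+1)b_t.
$$
In the first case, take $R=2t+1$. Then $\bar L_k^R=\bar L_k$, and $R=o(b_t)$ because $b_t\gg t^{4/3}$. In the second case, take $R=H(pt^2)^3=o(b_t)$. By \eqref{late},
$$
\E[\bar L_k-\bar L_k^R]\le Cb_t\,\E\big[(pW)^{-4}e^{-cH(pW)^3}\big].
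$$
By uniform integrability, the last expectation is arbitrarily small for large $H$, uniformly in large $t$. So in both cases $\bar L_k/b_t$ converges in probability to the limit in \eqref{mean}. Since $L_{t,k}=\bar L_k-\bar L_{k+1}$, we get
$$
\frac{L_{t,k}}{b_t}\longrightarrow c_*\lambda\,\frac{\Gamma(k-\lambda)}{k!}\qquad\text{in probability}.
$$
In the second case $b_t=6^4n^4$ and $4\cdot6^4/6864=108/143$, which gives the stated constant.
\end{proof}

\end{document}
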